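\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lip}{\mathrm{Lip}}

\title[The WCD and alpha numbers from big pieces]{The WCD and alpha numbers in uniformly rectifiable metric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

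\begin{document}

\begin{abstract}
Krandel proved that uniformly rectifiable metric spaces satisfy the weak constant density condition, and that a weak Carleson condition for metric alpha numbers characterizes them among Ahlfors regular spaces. We give a short proof of both theorems. The main observation is that two Ahlfors $n$-regular measures are nearly proportional on most balls that meet both supports. This follows from one almost orthogonality estimate with respect to the sum of the measures. It allows ordinary big pieces to replace very big pieces, and it removes the area formula and the compactness argument from the proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
David and Semmes \cite{DS91,DS93} described uniformly rectifiable subsets of Euclidean space by many conditions of the form ``the set looks flat at most locations and scales.'' Bate, Hyde, and Schul \cite{BHS23} carried the main geometric conditions over to metric spaces. Krandel \cite{Kr24} then treated two conditions that concern the distribution of Hausdorff measure. This paper gives a simpler proof of his two main theorems.

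Throughout, $(X,d)$ is a metric space, $\mu$ is the Hausdorff measure $\scH^n$ on $X$, and balls are closed.

\begin{definition}[uniform rectifiability]
A Borel measure $\nu$ on $X$ is \textit{Ahlfors $n$-regular} with constant $C$ if
\[
C^{-1}r^n\le \nu(B(x,r))\le Cr^n\qquad(x\in X,\ 0<r<\diam X).
\]
As usual, for bounded $X$ the upper bound is taken to hold for all $r>0$. We call $X$ Ahlfors $n$-regular if $\mu$ is, and we write $C_0$ for its constant. Such a space is \textit{uniformly $n$-rectifiable} (UR) if there are $L_0,\theta_0>0$ with the following property. For all $x\in X$ and $0<r<\diam X$, there are a set $E\subseteq B(0,r)\subseteq\R^n$ and an $L_0$-Lipschitz map $f:E\to X$ with $\scH^n(f(E)\cap B(x,r))\ge\theta_0r^n$.
\end{definition}

\begin{definition}[Carleson sets]
A subset of $X\times(0,\diam X)$ is \textit{Carleson} if there is $C$ such that, for all $z\in X$ and $0<R<\diam X$, its intersection with $B(z,R)\times(0,R)$ has outer measure at most $CR^n$ with respect to $d\mu(x)\frac{dr}{r}$.
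\end{definition}

\subsection{The weak constant density condition}
Kirchheim \cite{Ki94} showed that a rectifiable metric space of finite measure has Hausdorff density one almost everywhere. The following condition of David and Semmes is a quantitative counterpart of this property.

\begin{definition}[weak constant density condition]\label{def:wcd}
Call $(x,r)$ \textit{$(C_1,\epsilon)$-good} if there is a measure $\nu$ with support $X$, Ahlfors $n$-regular with constant $C_1$, such that
\[
|\nu(B(y,t))-t^n|\le\epsilon r^n\qquad(y\in B(x,r),\ 0<t\le r).
\]
The space $X$ satisfies the \textit{WCD} if there is $C_1$ such that, for every $\epsilon>0$, the pairs that are not $(C_1,\epsilon)$-good form a Carleson set.
\end{definition}

For Ahlfors regular subsets of Euclidean space the WCD is equivalent to uniform rectifiability, by \cite{DS91,DS93,To15}. In metric spaces it does not imply rectifiability, as $(\R,|\cdot|^{1/2})$ shows for $n=2$. The other implication is the first main theorem of \cite{Kr24}.

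\begin{maintheorem}[Krandel]\label{t:A}
Every uniformly $n$-rectifiable metric space satisfies the WCD.
\end{maintheorem}

\subsection{Alpha numbers}
Tolsa's alpha numbers \cite{To09} give a local transport distance from a measure in Euclidean space to the flat measures. The metric version in \cite{Kr24} uses normed spaces as the flat models and lets the ambient space vary.

\begin{definition}[metric alpha numbers]
For a point $x$ of a metric space $Z$ and $r>0$, let $\Lip_1(x,r)$ be the set of $1$-Lipschitz functions $\varphi:Z\to\R$ with $|\varphi|\le(r-d(\cdot,x))_+$. For Borel measures $\nu,\nu'$ on $Z$ that are finite on balls, put
\[
\dist_{x,r}(\nu,\nu')=\sup_{\varphi\in\Lip_1(x,r)}\int\varphi\,d(\nu-\nu').
\]
For $x\in X$ and $0<r<\diam X$, put
\[
\alpha(x,r)=r^{-n-1}\inf\,\dist_{x,r}\big(\mu|_{B(x,r)},\,c\,\scH^n_{\|\cdot\|}\big).
\]
The infimum runs over all $c\ge0$, all norms $\|\cdot\|$ on $\R^n$, and all isometric embeddings of $B(x,r)$ and $(\R^n,\|\cdot\|)$ into a common complete separable space $Z$. Both measures are pushed forward to $Z$.
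\end{definition}

The weak Carleson condition for $\alpha$ has a discrete form and a continuous form, and we include both. The discrete form uses a multiresolution family of balls $\scB$, which is arbitrary (see Definition \ref{def:pack}).

\begin{maintheorem}[Krandel]\label{t:B}
For an Ahlfors $n$-regular metric space $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is uniformly $n$-rectifiable.
\item[(ii)] For every $\epsilon>0$, the family $\{B\in\scB:\alpha(B)>\epsilon\}$ packs.
\item[(iii)] For every $\epsilon>0$, the set $\{(x,r):\alpha(x,r)>\epsilon\}$ is Carleson.
\end{enumerate}
\end{maintheorem}

\subsection{Outline of the paper}
The proof in \cite{Kr24} starts from a deep result of \cite{BHS23}: all but an arbitrarily small fraction of each ball of a UR space lies in one bi-Lipschitz image of $\R^n$. The measure on such a very big piece is studied through the area formula and the Haar expansion of the Jacobian. Densities and alpha numbers are treated separately, the former by a compactness argument. A transference theorem, proved with several lattices of Christ--David cubes, then returns the estimates to $X$.

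We instead compare $\mu$ directly with the push-forward $\lambda$ of Lebesgue measure under a bi-Lipschitz map. In Section \ref{sec:osc}, we show that $\mu$ is close to a multiple of $\lambda$ on most balls that meet the image. This controls all of $\mu$ on those balls, including any part that lies off the image. It is therefore enough for the image to cover some fixed fraction of a given ball, and the three-line induction in Section \ref{sec:transfer} completes the packing estimate. In Section \ref{sec:app}, we apply this to $\alpha$, and we deduce the WCD from the estimate for $\alpha$.

Three results are quoted, all stated in Section \ref{sec:quoted}. Theorem \ref{t:A} and the implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) use Schul's theorem on bi-Lipschitz pieces \cite{Sc09} and the differentiation theorem of Azzam and Schul \cite{AS14}. Both already underlie the proof in \cite{Kr24}, the first by way of \cite{BHS23}. For (iii)$\Rightarrow$(i) we reduce, as \cite{Kr24} does, to the theorem of \cite{BHS23} that the bilateral weak geometric lemma implies uniform rectifiability. We do not simplify that theorem, and we use it nowhere else.

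Several ingredients come from earlier work. The almost orthogonality in Lemma \ref{l:osc} is that of the Lipschitz wavelet systems of Nazarov, Tolsa, and Volberg \cite{NTV14}; see also \cite[Section 5]{JN13}. The point here is to apply it to the measure $\mu+\lambda$. Lemma \ref{l:transfer} is a variant of the John--Nirenberg--Str\"omberg lemma \cite[Lemma IV.1.12]{DS93}, proved in the manner of the fact that sparse families are Carleson \cite[Section 6]{LN15}. The extension in Lemma \ref{l:piece} is of the kind used in \cite{BHS23}, and the glued space in Lemma \ref{l:norm} is the test space of \cite{Kr24}. That $\alpha$ controls bilateral flatness, as in Lemma \ref{l:small}(b), is due to \cite{To09} in Euclidean space and to \cite{Kr24} in metric spaces.

\section{Preliminaries}
From now on $X$ is Ahlfors $n$-regular, and hence separable. If $X$ is a subspace of a metric space $Z$, we write $B_Z(z,r)$ for balls of $Z$ and regard $\mu$ as the Borel measure $E\mapsto\mu(E\cap X)$ on $Z$. Then $\mu(B_Z(z,r))\le 2^nC_0r^n$ for all $z\in Z$ and $r>0$.

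\begin{definition}[multiresolution families, packing]\label{def:pack}
Fix $0<\rho\le\frac12$ and $A\ge2$. For each $k\in\Z$, fix a maximal $\rho^k$-separated set $X_k\subseteq X$, and let
\[
\scB=\{B(x,A\rho^k):k\in\Z,\ x\in X_k,\ A\rho^k<\diam X\}.
\]
Each $B\in\scB$ comes with its center $x_B$ and radius $r_B$. We write $\alpha(B)=\alpha(x_B,r_B)$ and $\dist_B=\dist_{x_B,r_B}$. A family $\scF\subseteq\scB$ \textit{packs}, with constant $M$, if for all $z\in X$ and $R>0$,
\begin{equation}\label{e:pack}
\sum\{r_B^n: B\in\scF,\ r_B\le R,\ B\cap B(z,R)\ne\varnothing\}\le MR^n .
\end{equation}
\end{definition}

Implicit constants in $\lesssim$ may always depend on $n,C_0,\rho,A$. Comparing measures gives, for every point $z$, every $r>0$, and every $\Lambda\ge1$,
\begin{equation}\label{e:count}
\#\{B\in\scB:r_B=r,\ d(x_B,z)\le \Lambda r\}\lesssim \Lambda^n.
\end{equation}

\begin{remark}
The balls $B_Q$ and $5B_Q$ that \cite{Kr24} attaches to Christ--David cubes $Q$ form such families, with $A=5$ and $A=25$. Each cube lies in its ball, and each ball is covered by boundedly many cubes of comparable size. So \eqref{e:pack} is equivalent to the packing condition for cubes, and (ii) is the weak Carleson condition in the form used there.
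\end{remark}

If $d(x,y)+t\le r$, then $\Lip_1(y,t)\subseteq\Lip_1(x,r)$ in every ambient space, so
\begin{equation}\label{e:mono}
t^{n+1}\alpha(y,t)\le r^{n+1}\alpha(x,r).
\end{equation}

\begin{lemma}\label{l:discrete}
In Theorem \ref{t:B}, \textup{(ii)} implies \textup{(iii)}.
\end{lemma}
\begin{proof}
Consider the pairs $(y,t)\in B(z,R)\times(0,R)$ with $\alpha(y,t)>\epsilon$. Those with $t>\rho R/A$ have measure $\lesssim R^n$. For any other pair, choose $k$ with $\rho^{k+1}<t\le\rho^k$ and $x\in X_k$ with $d(x,y)\le\rho^k$. Then $B=B(x,A\rho^k)$ meets $B(z,R)$ and has $r_B<R$, and \eqref{e:mono} gives $\alpha(B)>(\rho/A)^{n+1}\epsilon$. Moreover, $(y,t)$ lies in $B\times(\rho^{k+1},\rho^k]$, a set of measure $\lesssim r_B^n$. Now sum over these balls using (ii).
\end{proof}

\section{Transference of packing conditions under big pieces}\label{sec:transfer}

To show that a family packs, it suffices to control the balls that meet a big piece.

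\begin{lemma}[transference]\label{l:transfer}
Let $\scF\subseteq\scB$ and $\theta,M>0$. Suppose that every $B_0\in\scF$ contains a Borel set $F$, with $\mu(F)\ge\theta r_{B_0}^n$, such that $\{B\in\scF:B\cap F\neq\varnothing\}$ packs with constant $M$. Then $\scF$ packs with constant $3^nC_0M/\theta$.
\end{lemma}
\begin{proof}
The balls in \eqref{e:pack} lie in $B(z,3R)$. So it is enough to prove that every finite $\scG\subseteq\scF$ satisfies
\[
\sum_{B\in\scG}r_B^n\le\frac M\theta\,\mu\Big(\bigcup\scG\Big).
\]
We induct on $\#\scG$, the empty family being trivial. Take $B_0\in\scG$ of largest radius, with its set $F$. The balls of $\scG$ that meet $F$ include $B_0$, and they contribute at most $Mr_{B_0}^n\le\frac M\theta\mu(F)$. The other balls lie in $(\bigcup\scG)\setminus F$, so by induction they contribute at most $\frac M\theta\big(\mu(\bigcup\scG)-\mu(F)\big)$.
\end{proof}

\section{Oscillation of one regular measure against another}\label{sec:osc}

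The next lemma is the main step. It involves no rectifiability, and it assumes no relation between $\mu$ and $\lambda$.

\begin{lemma}[near proportionality]\label{l:osc}
Let $X$ and $\Sigma$ be subsets of a metric space $Z$. Let $\lambda$ be a Borel measure on $Z$ such that, for all $r>0$,
\[
\lambda(B_Z(z,r))\le Kr^n\quad(z\in Z),\qquad\lambda(B_Z(p,r))\ge K^{-1}r^n\quad(p\in\Sigma).
\]
Then there are numbers $0\le c_B\lesssim_K1$ such that, for every $\delta>0$, the family
\[
\scF=\{B\in\scB:B\cap\Sigma\ne\varnothing,\ \dist_B(\mu,c_B\lambda)>\delta r_B^{n+1}\}
\]
packs with constant $\lesssim_K\delta^{-2}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. Put $\sigma=\mu+\lambda$. For a ball $B=B(x,r)\in\scB$ that meets $\Sigma$, define
\[
b=(2r-d(\cdot,x))_+,\qquad c_B=\frac{\int b\,d\mu}{\int b\,d\lambda}.
\]
The numerator is $\lesssim r^{n+1}$. The denominator is $\gtrsim r^{n+1}$, because $b\ge r/2$ on $B_Z(p,r/2)$ for any $p\in B\cap\Sigma$. Thus $c_B\lesssim1$.

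If $B\in\scF$, choose $\varphi\in\Lip_1(x,r)$ with $\int\varphi\,d(\mu-c_B\lambda)>\delta r^{n+1}$, and set
\[
\psi_B=\frac{\varphi-sb}{r},\qquad\text{where}\quad s=\frac{\int\varphi\,d\sigma}{\int b\,d\sigma}.
\]
Since $|\varphi|\le b$, we have $|s|\le1$. Therefore $\psi_B$ vanishes off $B_Z(x,2r)$, and
\[
|\psi_B|\le3,\qquad\Lip(\psi_B)\le 2/r,\qquad\int\psi_B\,d\sigma=0.
\]
The last identity says that $\int\psi_B\,d\lambda=-\int\psi_B\,d\mu$. Also $\int b\,d(\mu-c_B\lambda)=0$. Hence
\begin{equation}\label{e:lower}
\delta r^n<\int\psi_B\,d(\mu-c_B\lambda)=(1+c_B)\int\psi_B\,d\mu .
\end{equation}

These functions are almost orthogonal in $L^2(\sigma)$. Indeed, if $r_B\le r_{B'}$, then
\[
\Big|\int\psi_B\psi_{B'}\,d\sigma\Big|=\Big|\int\psi_B\,\big(\psi_{B'}-\psi_{B'}(x_B)\big)\,d\sigma\Big|\lesssim\frac{r_B}{r_{B'}}\,r_B^n .
\]
The integral vanishes unless $d(x_B,x_{B'})\le4r_{B'}$. For fixed $B$, \eqref{e:count} leaves boundedly many such $B'$ of each radius $\rho^{-j}r_B$, $j\ge0$.

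Now let $\scG$ be any finite set of balls occurring in the sum \eqref{e:pack}, and put $S=\sum_{B\in\scG}r_B^n$ and $\Psi=\sum_{B\in\scG}\psi_B$. Expanding the square gives
\[
\int\Psi^2\,d\sigma\lesssim\sum_{B\in\scG}r_B^n\sum_{j\ge0}\rho^j\lesssim S.
\]
The function $\Psi$ vanishes off $B_Z(z,4R)$, and $\mu\le\sigma$. So \eqref{e:lower} and Cauchy--Schwarz give
\[
\delta S\lesssim\int\Psi\,d\mu\le\mu(B(z,4R))^{1/2}\Big(\int\Psi^2\,d\sigma\Big)^{1/2}\lesssim R^{n/2}S^{1/2}.
\]
Thus $S\lesssim\delta^{-2}R^n$.
\end{proof}

\section{Applications: alpha numbers and the WCD}\label{sec:app}

\subsection{Preliminaries: rectifiability in metric spaces}\label{sec:quoted}
Here are the three results that we quote.

\begin{theorem}[{\cite[Corollary 1.2]{Sc09}}]\label{t:schul}
If $X$ is UR, there are $L_1,\theta>0$ with the following property. For all $x\in X$ and $0<r<\diam X$, there are $E\subseteq\R^n$ and an $L_1$-bi-Lipschitz map $f:E\to X$ with $\scH^n(f(E)\cap B(x,r))\ge\theta r^n$.
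\end{theorem}

Write $\ell(Q)$ for the side length of a dyadic cube $Q\subseteq\R^n$, and $3Q$ for the closed concentric cube of side $3\ell(Q)$.

\begin{theorem}[{\cite[Theorem 1.1]{AS14}}]\label{t:AS}
Let $g$ be an $L$-Lipschitz map from $\R^n$ to a metric space, and let $\tau>0$. Call a dyadic cube $Q$ \emph{$\tau$-flat} if some seminorm $\|\cdot\|$ on $\R^n$ satisfies
\[
\big|d(g(u),g(v))-\|u-v\|\big|\le\tau\ell(Q)\qquad(u,v\in3Q).
\]
For every dyadic cube $Q_0$, the dyadic cubes $Q\subseteq Q_0$ that are not $\tau$-flat satisfy $\sum\ell(Q)^n\le C(n,L,\tau)\,\ell(Q_0)^n$.
\end{theorem}

\begin{definition}[bilateral flatness]
Let $\xi(x,r)$ be the infimum of
\[
\frac1r\sup_{y,y'\in B(x,r)}\big|d(y,y')-\|\Phi(y)-\Phi(y')\|\big|+\frac1r\sup_{\|u\|\le r}\ \inf_{y\in B(x,r)}\|u-\Phi(y)\|
\]
over all norms on $\R^n$ and all Borel maps $\Phi:B(x,r)\to\{u:\|u\|\le r\}$.
\end{definition}

\begin{theorem}[{\cite[Theorem A]{BHS23}}]\label{t:BHS}
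If $X$ is Ahlfors $n$-regular and the set $\{(x,r):\xi(x,r)>\epsilon\}$ is Carleson for every $\epsilon>0$, then $X$ is UR.
\end{theorem}

\subsection{Alpha numbers in uniformly rectifiable metric spaces}
We first extend the maps of Theorem \ref{t:schul} to all of $\R^n$.

\begin{lemma}\label{l:piece}
If $X$ is UR, there are $L,\theta>0$ with the following property. For every $B_0\in\scB$, there are a complete separable space $Z\supseteq X$ and an $L$-bi-Lipschitz map $g:\R^n\to Z$ with $\mu(B_0\cap g(\R^n))\ge\theta r_{B_0}^n$.
\end{lemma}
\begin{proof}
Embed $X$ isometrically in $\ell_\infty$, and take $f:E\to X$ from Theorem \ref{t:schul}. Extend $f$ and $f^{-1}$, one coordinate at a time, to Lipschitz maps $f:\R^n\to\ell_\infty$ and $\pi:\ell_\infty\to\R^n$. Define
\[
g(u)=\big(f(u),\,u-\pi(f(u))\big)\in\ell_\infty\times\R^n,
\]
where the product has the sum norm. This map is Lipschitz and has the Lipschitz left inverse $(y,v)\mapsto v+\pi(y)$, with constants depending only on $n$ and $L_1$. For $u\in E$ we have $g(u)=(f(u),0)$. Identify $X$ with $X\times\{0\}$, and let $Z$ be the closure of $X\cup g(\R^n)$.
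\end{proof}

For such a map $g$, put $\Sigma=g(\R^n)$ and $\lambda=g_\#\scL^n$, where $\scL^n$ is Lebesgue measure. Then $\Sigma$ is closed, and $\lambda$ satisfies the hypotheses of Lemma \ref{l:osc} with $K=K(n,L)$. Next we compare $\lambda$ with a flat measure.

\begin{lemma}\label{l:norm}
Let $0<\delta<1$. Apart from a family that packs with constant $\lesssim_{L,\delta}1$, every $B\in\scB$ that meets $\Sigma$ has the following property. There are a norm $\|\cdot\|$ on $\R^n$ and a complete separable space $Z'$, containing isometric copies of $Z$ and $(\R^n,\|\cdot\|)$, in which
\[
\dist_B(\lambda,\scL^n)\lesssim_L\delta r_B^{n+1}.
\]
\end{lemma}
\begin{proof}
Choose $u_B\in\R^n$ with $g(u_B)\in B$. Let $Q_B$ be the dyadic cube containing $u_B$ with $4Lr_B\le\ell(Q_B)<8Lr_B$. By \eqref{e:count}, each cube is assigned to $\lesssim_L1$ balls. For the balls counted in \eqref{e:pack}, the points $u_B$ lie in a set of diameter at most $6LR$. Their cubes therefore lie in at most $2^n$ dyadic cubes with side length in $[8LR,16LR)$. By Theorem \ref{t:AS}, the balls $B$ for which $Q_B$ is not $\frac{\delta}{8L}$-flat pack, with constant $\lesssim_{L,\delta}1$.

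Let $B=B(x,r)$ be any other ball that meets $\Sigma$, and write $Q=Q_B$. There is a seminorm with
\begin{equation}\label{e:distort}
\big|d(g(u),g(v))-\|u-v\|\big|\le\delta r\qquad(u,v\in3Q).
\end{equation}
If $|w|=\ell(Q)$, then $u_B+w\in3Q$, and so $\|w\|\ge\ell(Q)/L-\delta r\ge3r$. By homogeneity, $\|\cdot\|$ is a norm and $\|w\|\ge3r$ whenever $|w|\ge\ell(Q)$.

Let $Z'$ be the disjoint union of $Z$ and $(\R^n,\|\cdot\|)$, with
\[
d(z,u)=\inf_{v\in3Q}\big(d(z,g(v))+\delta r+\|v-u\|\big)\qquad(z\in Z,\ u\in\R^n).
\]
By \eqref{e:distort}, a detour through one part does not shorten distances in the other. So $d$ is a metric, and $Z'$ is complete and separable. For $u\in3Q$ we have $d(g(u),u)\le\delta r$. For $u\notin3Q$ we have $|u-u_B|\ge\ell(Q)$, and hence
\[
d(x,g(u))\ge4r-r,\qquad d(x,u)\ge\|u-u_B\|-d(x,u_B)\ge3r-(r+\delta r)\ge r.
\]
Thus every $\varphi\in\Lip_1(x,r)$ vanishes at both $u$ and $g(u)$ when $u\notin3Q$. It follows that
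\[
\int\varphi\,d(\lambda-\scL^n)=\int_{3Q}\big(\varphi(g(u))-\varphi(u)\big)\,du\le\delta r\,\scL^n(3Q)\lesssim_L\delta r^{n+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:main}
If $X$ is UR, then $\scF=\{B\in\scB:\alpha(B)>\epsilon\}$ packs for every $\epsilon>0$.
\end{proposition}
\begin{proof}
Given $B_0\in\scF$, take $Z$ and $g$ from Lemma \ref{l:piece}, and put $F=B_0\cap\Sigma$. This set is closed in $X$, and $\mu(F)\ge\theta r_{B_0}^n$.

Suppose that $B\in\scB$ meets $\Sigma$ and belongs to neither of the exceptional families in Lemmas \ref{l:osc} and \ref{l:norm}. Test functions on $Z'$ restrict to test functions on $Z$, and $\scL^n$ is a constant multiple of $\scH^n_{\|\cdot\|}$. Working in $Z'$, we get
\[
r_B^{n+1}\alpha(B)\le\dist_B(\mu,c_B\lambda)+c_B\,\dist_B(\lambda,\scL^n)\lesssim_L\delta r_B^{n+1}.
\]
Choose $\delta$ so small that this forces $\alpha(B)\le\epsilon$. Then every ball of $\scF$ that meets $F$ lies in one of the two exceptional families. These pack with constants independent of $B_0$, so Lemma \ref{l:transfer} applies.
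\end{proof}

\subsection{Densities and flatness from alpha numbers}
A single lemma gives both the WCD and the converse in Theorem \ref{t:B}. In this subsection, constants depend only on $n$ and $C_0$ unless indicated.

\begin{lemma}\label{l:small}
For every $\epsilon>0$ there is $\delta=\delta(\epsilon,n,C_0)>0$ such that, if $4r<\diam X$ and $\alpha(x,4r)\le\delta$, then:
\begin{enumerate}
\item[(a)] there is $a$, with $1\lesssim a\lesssim1$, such that $|a^{-1}\mu(B(y,t))-t^n|\le\epsilon r^n$ for all $y\in B(x,r)$ and $0<t\le r$;
\item[(b)] $\xi(x,r)\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Rescale so that $r=1$. Let $\kappa=1/(2C_0)$, let $0<\eta\le\frac1{10}$, and take $\delta=4^{-n-2}\kappa\eta^{n+1}$. Then some space $Z$ contains $B(x,4)$ and an $n$-dimensional normed space $V$, carrying a multiple $\nu$ of its Hausdorff measure, such that
\[
\dist_{x,4}(\mu,\nu)\le\kappa\eta^{n+1}.
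\]
Here $\mu$ is restricted to $B(x,4)$. There is $a\ge0$ with $\nu(B_Z(v,t))=at^n$ for all $v\in V$ and $t>0$.

If $z\in B_Z(x,2)$ and $0<t\le1$, then $\pm\min\{\eta,(t+\eta-d(\cdot,z))_+\}$ belong to $\Lip_1(x,4)$. Testing with these two functions gives
\begin{align}
\mu(B_Z(z,t))&\le\nu(B_Z(z,t+\eta))+\kappa\eta^n,\label{e:mu}\\
\nu(B_Z(z,t))&\le\mu(B_Z(z,t+\eta))+\kappa\eta^n.\label{e:nu}
\end{align}

(a) Let $y\in B(x,1)$. Since $\mu(B(y,\eta))\ge2\kappa\eta^n$, \eqref{e:mu} gives $\nu(B_Z(y,2\eta))\ge\kappa\eta^n$. So there is $v_y\in V$ with $d(y,v_y)\le2\eta$. Moreover $a(4\eta)^n\ge\kappa\eta^n$, that is, $a\ge4^{-n}\kappa$. For $0<t\le1$, apply \eqref{e:mu} to $B_Z(y,t)$ and, if $t>3\eta$, apply \eqref{e:nu} to $B_Z(v_y,t-3\eta)$. This yields
\[
a(t-3\eta)_+^n-\kappa\eta^n\le\mu(B(y,t))\le a(t+3\eta)^n+\kappa\eta^n .
\]
The case $t=1$ shows that $a\lesssim1$. Hence $|a^{-1}\mu(B(y,t))-t^n|\lesssim\eta$.

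(b) Translate in $V$ so that $v_x$ is the origin, and let $D$ be the closed unit ball of $V$. For $y\in B(x,1)$ we have $\|v_y\|\le1+4\eta$, so $y$ is within $6\eta$ of $D$. Fix a dense sequence in $D$, and let $\Phi(y)$ be its first term at distance less than $7\eta$ from $y$. The map $\Phi$ is Borel and changes distances by at most $14\eta$.

Given $u\in D$, put $v=(1-8\eta)u$. By \eqref{e:nu} and the bound $a\ge4^{-n}\kappa$,
\[
\mu(B_Z(v,6\eta))\ge a(5\eta)^n-\kappa\eta^n>0 .
\]
So some $y\in B(x,4)$ has $d(y,v)\le6\eta$. Then $d(y,x)\le6\eta+(1-8\eta)+2\eta=1$, and $\|u-\Phi(y)\|\le8\eta+6\eta+7\eta$. Thus $\xi(x,1)\le35\eta$.

Both conclusions follow once $\eta$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:A} and \ref{t:B}]
Proposition \ref{p:main} gives (i)$\Rightarrow$(ii), and Lemma \ref{l:discrete} gives (ii)$\Rightarrow$(iii).

Assume (iii). Fix $\epsilon>0$, and take $\delta$ from Lemma \ref{l:small}. The set
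\[
\mathscr{E}=\{(x,r):4r\ge\diam X\ \text{ or }\ \alpha(x,4r)>\delta\}
\]
is Carleson. Indeed, inside $B(z,R)\times(0,R)$ the pairs with $r\ge R/4$ have measure at most $C_0R^n\log4$. For the remaining pairs we use (iii), since $r\mapsto4r$ preserves $dr/r$.

By Lemma \ref{l:small}(a), every pair outside $\mathscr{E}$ is $(C_1,\epsilon)$-good in the sense of Definition \ref{def:wcd}, with the measure $a^{-1}\mu$ and with $C_1=C_1(n,C_0)$. So (iii) implies the WCD, which proves Theorem \ref{t:A}.

By Lemma \ref{l:small}(b), every pair outside $\mathscr{E}$ also has $\xi(x,r)\le\epsilon$. Theorem \ref{t:BHS} now gives (i), which completes the proof of Theorem \ref{t:B}.
\end{proof}

\end{document}
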